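\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dt}{\Delta t}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sk}{\mathrm{skew}}
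\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}

\title{The Cost of Energy Stability for Explicit Methods Is Independent of the Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit general linear methods of every order that are energy
stable, under a CFL condition, for all semibounded Lipschitz problems,
including nonlinear and non-autonomous ones. The best possible CFL number per
function evaluation is shown to be the same for all orders. It is $1$ for
skew-symmetric and $4/(3\sqrt3)$ for semibounded time-dependent linear
operators. For nonlinear problems it is at least $1/2$ and equals the optimum
of first order Runge-Kutta methods on autonomous problems. Beyond these limits,
no strongly zero-stable explicit method is even uniformly bounded. We also show
that the least number of function evaluations per step needed for uniform
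boundedness is two, for every order.
\end{abstract}

\section{Introduction}

Semidiscretizations of hyperbolic partial differential equations are often
designed so that a discrete $L^2$ norm cannot grow. One would like to keep this
property with a time integrator that is explicit, has high order, and allows
steps proportional to the mesh width. Algebraically stable methods
\cite{BB79,BB80} keep it for all step sizes, but they are implicit. Results for
explicit methods mostly need additional structure, such as constant linear
operators \cite{Tadmor,SunShu,AAJ} or strict dissipation \cite{DJ,Higueras}.
Otherwise, stability is enforced by corrections that involve the inner product,
for example relaxation \cite{Ketcheson} or superviscosity \cite{SunShu2}.

Little is known without such structure or corrections. Ranocha \cite{Ranocha}
found first order Runge-Kutta methods that are energy stable for autonomous
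Lipschitz problems. Ranocha and Ketcheson \cite{RK} obtained orders two and
three for autonomous analytic problems, with a step size restriction that
depends on the problem and the initial value. They also proved that an explicit
Runge-Kutta method with a distinct quadrature node fails for time-dependent
linear operators. They asked whether explicit energy stable methods exist for
non-autonomous problems, even linear ones, and whether order four or higher can
be reached for nonlinear problems.

Behind these questions lies one about cost: how many function evaluations per
unit time does an explicit method of order $p$ need in order to be stable for
all such problems? For the scalar test equation, Jeltsch and Nevanlinna
\cite{JN} bounded the size of the stability region per evaluation and showed how
their bounds can be approached by methods of high order. This article gives the
corresponding theory for energy stability. It is set in the class of general
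linear methods, which may store several vectors but only form fixed linear
combinations of these and of values of the right hand side. In this class both
questions of \cite{RK} have a positive answer, and neither the order nor the
time dependence increases the number of evaluations required for stability.

Section~\ref{sec:setting} contains the notation and the main results,
Theorems~\ref{thm:main} and \ref{thm:two}. The upper bounds are proved in
Section~\ref{sec:necessary}. Section~\ref{sec:sufficient} contains the central
construction, which raises a dissipative first order scheme to any order with
arbitrarily little loss in the CFL number per evaluation. It also gives an error
bound that is independent of the stiffness. Suitable first order schemes are
provided for linear operators in Section~\ref{sec:linear} and for nonlinear ones
in Section~\ref{sec:nonlinear}. Methods with two stages are treated in
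Section~\ref{sec:two}, and Section~\ref{sec:summary} discusses limitations and
open questions.

\section{Energy Evolution by General Linear Methods}
\label{sec:setting}

Consider the initial value problem
\begin{equation}\label{eq:ode}
  u'(t)=f(t,u(t)),\qquad u(0)=u_0,
\end{equation}
in a real Hilbert space $\HH$.

\subsection{Semibounded Problems}

\begin{definition}
For $\Lambda>0$, the class $\F_\nl(\Lambda)$ consists of all continuous
$f\colon\R\times\HH\to\HH$, on any real Hilbert space, with
\[
  \scp{u}{f(t,u)}\le0,\qquad \norm{f(t,u)-f(t,v)}\le\Lambda\norm{u-v}
\]
for all $t,u,v$. The subclass $\F_\lin(\Lambda)$ contains the linear right hand
sides $f(t,u)=L(t)u$, and $\F_\sk(\Lambda)$ those with skew-symmetric $L(t)$.
The letter $\F$ stands for any of the three classes.
\end{definition}

For these problems the energy $\norm{u(t)}^2$ is non-increasing. Moreover,
$f(t,0)=0$, as is seen by letting $u\to0$ along rays.

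\subsection{General Linear Methods}

An explicit general linear method with $s$ stages advances a vector
$X^n\in\HH^r$ from $t_n=n\dt$ to $t_{n+1}$ by
\begin{equation}\label{eq:glm}
  Y=\dt\,AF+UX^n,\qquad F_i=f(t_n+c_i\dt,Y_i),\qquad X^{n+1}=\dt\,BF+VX^n,
\end{equation}
where $A\in\R^{s\times s}$ is strictly lower triangular
\cite[Chapter~5]{Butcher}. All methods are assumed to be strongly zero-stable
and consistent: there are $\xi,\psi\in\R^r$ with
\begin{equation}\label{eq:consistent}
  V^n\to\xi\psi^T,\qquad \psi^T\xi=1,\qquad U\xi=\one,\qquad \psi^TB\one=1 .
\end{equation}
Runge-Kutta methods are the case $r=1$.

A method has \emph{order} $p$ if, for smooth problems, a step started from
$Z(t_n)$ yields $Z(t_{n+1})+\OO(\dt^{p+1})$. Here $Z(t)=\xi u(t)+\OO(\dt)$
consists of fixed linear combinations of values of $u$ and its scaled
derivatives. It has \emph{stage order} $p$ if in addition
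$Y_i=u(t_n+c_i\dt)+\OO(\dt^{p+1})$.

\begin{definition}
Let $\nu>0$. A method is \emph{energy stable} on $\F$ with CFL number $\nu$ if
there is a symmetric positive definite matrix $G$ such that
$\sum_{i,j}G_{ij}\scp{X^n_i}{X^n_j}$ is non-increasing in $n$ for all $X^0$ and
all $f\in\F(\Lambda)$ with $\dt\Lambda\le\nu$. It is \emph{bounded} on $\F$ with
CFL number $\nu$ if, under the same conditions, $\norm{X^n}\le C\norm{X^0}$ for
all $n$, with $C$ depending only on the method and $\nu$. In both cases, $\nu/s$
is the \emph{effective CFL number}.
\end{definition}

Energy stability implies boundedness, and for $r=1$ it is the usual monotonicity
of the norm. At effective CFL number $c$, integrating up to time $T$ takes
$\Lambda T/c$ evaluations of $f$.

For an explicit Runge-Kutta method $(A,b)$ and a map $g\colon\HH\to\HH$, write
\begin{equation}\label{eq:test}
  y_i=\sum_{j<i}a_{ij}r_j,\qquad r_i=g(y_i),\qquad
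  \bar y=\sum_ib_iy_i,\qquad \bar r=\sum_ib_ir_i,
\end{equation}
and
\[
  \D(g)=2\sum_ib_i\scp{y_i}{r_i}-\norm{\bar r}^2 .
\]
For an autonomous problem and $\dt=1$, the step from $u_0$ to $u_+$ satisfies
\begin{equation}\label{eq:rk-energy}
  \norm{u_+}^2-\norm{u_0}^2=2\sum_ib_i\scp{Y_i}{F_i}-\D\bigl(f(u_0+\cdot)\bigr).
\end{equation}

\begin{example}\label{ex:eg}
Korpelevich's extragradient method \cite{Korpelevich} has $a_{21}=1$ and
$b=(0,1)$. If $\Lip g\le\nu$, then
\[
  \D(g)=\norm{r_1}^2-\norm{r_2-r_1}^2\ge(1-\nu^2)\norm{r_1}^2 .
\]
Hence this first order method is energy stable for autonomous problems with
effective CFL number $1/2$.
\end{example}

\subsection{Main Results}

Put
\[
  \C_\sk=1,\qquad \C_\lin=\frac4{3\sqrt3}\approx0.77 .
\]
Let $\C_\nl$ be the supremum of the effective CFL numbers of explicit
Runge-Kutta methods that are energy stable for the \emph{autonomous} members of
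$\F_\nl$. Only first order accuracy is required of these methods.

\begin{theorem}\label{thm:main}
We have $1/2\le\C_\nl\le\C_\lin$. Let $\F$ be one of the three classes and $\C$
the corresponding constant.
\begin{enumerate}[label=\alph*)]
\item No explicit general linear method is bounded on $\F$ with an effective CFL
number larger than $\C$.
\item For every $p\ge1$, $0<c<\C$, and $\varepsilon>0$, there is an explicit
general linear method of order and stage order $p$ that is energy stable on $\F$
with an effective CFL number larger than $c$. Its nodes lie in $(0,1)$. It stores
the $p+1$ coefficients of a polynomial $P_n(x)\approx u(t_n+x\dt)$, and the
non-increasing energy is
\begin{equation}\label{eq:energy}
  \norm{P_n}_E^2=\norm{P_n(0)}^2+h\int_0^1\norm{P_n(x)}^2\,dx
\end{equation}
with a constant $0<h<\varepsilon$.
\end{enumerate}
\end{theorem}

Thus the discrete energy is that of the numerical solution $P_n(0)$, up to a term
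with arbitrarily small weight. The methods in b) have many stages. If only
boundedness is required and the CFL number may be small, the number of stages can
be made minimal instead.

\begin{theorem}\label{thm:two}
For every $p$, there is an explicit general linear method with two stages and
order at least $p$ that is bounded on $\F_\nl$ with a positive CFL number. No
explicit method with one stage is bounded with a positive CFL number, even on
$\F_\sk$.
\end{theorem}

\section{Necessary Conditions for Energy Stability}
\label{sec:necessary}

The argument of \cite[Section~3.1]{RK}, which goes back to \cite{BB79}, switches
on the right hand side at a single node. Doing this repeatedly reduces every
bounded general linear method to a Runge-Kutta method.

\begin{proposition}\label{pro:reduction}
Let an explicit method with $s$ stages be bounded on $\F$ with CFL number $\nu$.
Then there is an explicit Runge-Kutta method with $k\le s$ stages that is energy
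stable for the autonomous members of $\F$ with CFL number $k\nu/s$.
\end{proposition}

\begin{proof}
Take $\dt=1$. Group the stages by their nodes modulo one, and call the sum of the
$(\psi^TB)_i$ over a group its weight. The weights add up to one, so some group
has $k$ members and weight $d\ge k/s$.

Choose $t_*$ congruent to the nodes of this group and larger than all of them.
Exactly $k$ stages are evaluated at time $t_*$, one for each member, and all
within the first $n_*$ steps for some $n_*$. Let $\chi\colon\R\to[0,1]$ be
smooth with $\chi(t_*)=1$, and supported in an interval that contains no other
point $n+c_i$, $n\in\mathbb Z$.

Let $g\in\F(\nu)$ be autonomous, and apply the method to $\chi(t)g(u)$ with
$X^0=\xi u_0$. Only the $k$ slopes at time $t_*$ can be nonzero. Since
$V\xi=\xi$ and $U\xi=\one$, the corresponding stages, in the order of their
computation, are those of an explicit Runge-Kutta formula applied to $g$ and
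$u_0$. Its coefficients do not depend on $g$. By \eqref{eq:consistent},
$X^n\to\xi u_+$, where $u_+$ is the result of this formula with the weights
$(\psi^TB)_i$.

Suppose that $\norm{u_+}>\norm{u_0}$. Then $u_0\ne0$ and $u_+=Tu_0$, where $T$
is an orthogonal map multiplied by some $\lambda>1$. For $N\ge n_*$, the function
\[
  f(t,u)=\sum_{j\ge0}\chi(t-jN)\,T^jg(T^{-j}u)
\]
belongs to $\F(\nu)$. For this $f$ we have $X^{(j+1)N}=V^{N-n_*}S_j(X^{jN})$,
with continuous maps $S_j$ that do not depend on $N$. Induction on $j$ gives
$X^{jN}\to\xi T^ju_0$ as $N\to\infty$. Since $\lambda^j\to\infty$, this
contradicts boundedness.

Hence $\norm{u_+}\le\norm{u_0}$. Dividing all coefficients by $d$ gives a
consistent method with CFL number $d\nu\ge k\nu/s$.
\end{proof}

For $\F_\sk$, let $\Omega=[-\ii,\ii]$. For $\F_\lin$, let
$\Omega=\{z:|z|\le1,\ \re z\le0\}$. Let $\Phi$ map the exterior of $\Omega$
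conformally onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$, and put
$\Psi=\Phi^{-1}$. The following facts are proved in
Appendix~\ref{app:conformal}.

\begin{lemma}\label{lem:conformal}
With $\C=\C_\sk$ or $\C=\C_\lin$, respectively, $\log|\Phi(x)|=\C x+o(x)$ as
$x\downarrow0$, and $|\Psi'(w)|\le1/\C$ for $|w|>1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,a) and of the bounds on $\C_\nl$]
For $\F_\nl$, part a) follows from Proposition~\ref{pro:reduction} and the
definition of $\C_\nl$. Example~\ref{ex:eg} gives $\C_\nl\ge1/2$.

Now let an explicit Runge-Kutta method with $k$ stages be energy stable with CFL
number $\nu$ for the autonomous members of a linear class. Testing with $u'=zu$
in $\mathbb C\cong\R^2$ shows that its stability polynomial $R(z)=1+z+\dots$
satisfies $|R(\nu z)|\le1$ on $\Omega$. The maximum principle for
$R(\nu z)/\Phi(z)^k$ yields $|R(\nu x)|\le|\Phi(x)|^k$ for $x>0$. Letting
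$x\downarrow0$ gives $\nu\le k\C$. This proves $\C_\nl\le\C_\lin$ and, with
Proposition~\ref{pro:reduction}, part a) for the linear classes.
\end{proof}

\section{Sufficient Conditions for Energy Stability}
\label{sec:sufficient}

\subsection{Base Schemes}

\begin{definition}
The \emph{test maps} at level $\nu$ are all maps $g$ with $\Lip g\le\nu$ in the
case of $\F_\nl$. For a linear class they are the maps $g(y)=r+Ly$, where
$r\in\HH$ and $L$ is an autonomous member of $\F(\nu)$.

An explicit Runge-Kutta method with $b_i\ge0$ and $\sum_ib_i=1$ has
\emph{margin} $\delta\in\R$ at level $\nu$ if $\D(g)\ge\delta\norm{r_1}^2$ for
all these maps. It is a \emph{base scheme} if it has a positive margin.
\end{definition}

A slightly negative margin can be repaired with one more stage.

\begin{lemma}\label{lem:strict}
Let $0<\theta<1$. If a method with $k$ stages has margin $-\theta/(8\nu^2)$ at
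level $\nu$, then there is a base scheme with $k+1$ stages at a level larger
than $(1-\theta)\nu$.
\end{lemma}

\begin{proof}
Put $\alpha=1/(2\nu)$, add the stage $y_{k+1}=\alpha r_1$, and use the weights
$((1-\theta)b,\theta\alpha)$. By convexity of $\norm\cdot^2$, the new value of
$\D$ is at least
\[
  (1-\theta)\D(g)+\theta\alpha^2\bigl(\norm{r_1}^2-\norm{r_{k+1}-r_1}^2\bigr)
  \ge\Bigl(-\frac\theta{8\nu^2}+\frac{3\theta}{16\nu^2}\Bigr)\norm{r_1}^2 .
\]
Dividing all coefficients by the sum $1-\theta+\theta\alpha$ of the new weights
multiplies the level by this sum and keeps the margin positive.
\end{proof}

\begin{theorem}\label{thm:lift}
Suppose that $\F$ has a base scheme with $k$ stages at level $\nu$. Then the
conclusion of Theorem~\ref{thm:main}\,b) holds for all $p\ge1$, $0<c<\nu/k$, and
$\varepsilon>0$.
\end{theorem}

The next two subsections prove this theorem. Time is scaled so that one step is
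the interval $[0,1]$, and $\PP_j$ denotes the real polynomials of degree at most
$j$.

\subsection{A Sequence of Energies}

The energy of a polynomial $P$ will be $\mu(\norm P^2)$ for a linear functional
$\mu$ on $\PP_{2p}$. For the exact solution, $\mu$ is a point mass that moves
from $0$ to $1$. A substep with node $\tau$ and weight $d$ instead changes
$\mu(\phi)$ by $d\,\phi'(\tau)$. This can destroy the positivity of a point
mass, so a small diffuse mass is added to absorb the defects. The diffuse mass
must also be moved by one unit in each step. The next lemma does this with few
additional substeps.

\begin{lemma}\label{lem:schedule}
Let $p\ge1$ and $\eta>0$, and let $1/\sigma>p+1$ be an integer. For a
sufficiently large multiple $M$ of $1/\sigma$, put $h=1/M$ and
$N=(1+(p+1)\sigma)M$. Then there are nodes $\tau_1,\dots,\tau_N\in(0,1)$, with
$M$ distinct values, and weights $d_1,\dots,d_N>0$ with the following property.
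The functionals
\begin{equation}\label{eq:mu}
  \mu_l(\phi)=\phi(0)+h\int_0^1\phi\,dx+\sum_{j\le l}d_j\phi'(\tau_j),
  \qquad \phi\in\PP_{2p},\quad 0\le l\le N,
\end{equation}
are positive on nonzero squares and satisfy
\begin{gather}
  \mu_N(\phi)=\mu_0\bigl(\phi(\cdot+1)\bigr),\label{eq:periodic}\\
  d_l\bigl(R(\tau_l)^2+\eta^{-1}h^2R'(\tau_l)^2\bigr)\le(1+\eta)\,h\,\mu_l(R^2),
  \qquad R\in\PP_p,\quad 1\le l\le N.\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $M$ cells, and put $x_j=1-j\sigma$ for $j=1,\dots,p+1$.
Place $p+2$ particles of mass $1/(p+2)$ at $0$ and move them in two sweeps.
\begin{itemize}
\item The first sweep runs through all cells from left to right. It carries the
particles across one cell at a time, but leaves one particle behind at each $x_j$.
\item The second sweep runs through the cells of $[x_{p+1},1]$ from left to
right. It carries all particles at the left end of a cell to the right end.
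\end{itemize}
There are $N$ moves in total. Let $\tau_l$ be the midpoint of the cell in move
$l$, let $m_l\in[1/(p+2),1]$ be the mass moved, and let $\pi_l$ be the mass
distribution afterwards. Then $\pi_0(\phi)=\phi(0)$ and $\pi_N(\phi)=\phi(1)$.
Let $\mathcal M$ be the set of moves of the first sweep inside $[x_1,1]$. During
these moves, a particle rests at each of the $p+1$ points $x_j$.

Below, functionals are measured in a fixed norm on the dual of $\PP_{2p}$, and
constants may depend on $p,\sigma,\eta$ but not on $M$ or $l$. The error of the
midpoint rule gives
\[
  e_l(\phi):=h\sum_{j\le l}m_j\phi'(\tau_j)-\pi_l(\phi)+\pi_0(\phi),
  \qquad e_l=\OO(h^2).
\]
Put $\lambda_0(\phi)=\int_0^1\phi$ and $\lambda_1(\phi)=\int_1^2\phi$. The
functional $h(\lambda_1-\lambda_0)-e_N$ is $\OO(h)$ and vanishes on constants.
The bilinear form $h\sum_{l\in\mathcal M}w(\tau_l)v(\tau_l)$ on $\PP_{2p-1}$
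converges to the inner product of $L^2(x_1,1)$ as $M\to\infty$. For large $M$,
there is therefore a polynomial $w\in\PP_{2p-1}$ with $w=\OO(h)$ and
\[
  h\sum_{l\in\mathcal M}w(\tau_l)\phi'(\tau_l)
  =h(\lambda_1-\lambda_0)(\phi)-e_N(\phi),\qquad \phi\in\PP_{2p}.
\]
Set $d_l=h(m_l+w(\tau_l))$ for $l\in\mathcal M$ and $d_l=hm_l$ otherwise. These
weights are positive for large $M$. By construction
$\mu_N=\pi_N+h\lambda_1$, which is \eqref{eq:periodic}, and
\[
  \mu_l=\pi_l+
  \begin{cases}
    h\lambda_0+\OO(h^2)&\text{before the moves in }\mathcal M,\\
    \OO(h)&\text{for }l\in\mathcal M,\\
    h\lambda_1+\OO(h^2)&\text{after the moves in }\mathcal M.
  \end{cases}
\]

Write $|R|^2=\lambda_0(R^2)$. On $\PP_p$, both $\lambda_1(R^2)$ and
$\sum_jR(x_j)^2$ are equivalent to $|R|^2$. In the first and third case, the
diffuse term dominates the remainder. In the second case, the resting particles
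do. Hence there is $c_0>0$ such that, for large $M$ and $l\ge1$,
\[
  \mu_l(R^2)\ge m_lR(\tau_l+h/2)^2+c_0h|R|^2 .
\]
This proves positivity, which is clear for $l=0$. Finally,
$d_l/h=(1+\OO(h))m_l$ and
\[
  R(\tau_l)^2+\eta^{-1}h^2R'(\tau_l)^2
  \le(1+\eta/2)R(\tau_l+h/2)^2+\OO(h^2)|R|^2 .
\]
Together these estimates give \eqref{eq:small} for large $M$.
\end{proof}

\subsection{Construction of the Methods}

Let $(A,b)$ be the base scheme. It is explicit and the test maps are Lipschitz,
so all $\norm{r_i}$ and $\norm{y_i}$ in \eqref{eq:test} are bounded by a constant
times $\norm{r_1}$. Since the margin is positive, there is $\eta>0$ such that
\begin{equation}\label{eq:eta}
  2\sum_ib_i\scp{y_i}{r_i}
  \ge(1+\eta)\bigl(\norm{\bar r}^2+\eta\norm{\bar y}^2\bigr)+\eta\norm{r_1}^2
\end{equation}
for all test maps at level $\nu$. Choose $\sigma$ with
$\nu/k>c\,(1+(p+1)\sigma)$, and apply Lemma~\ref{lem:schedule} with
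$M>\max(p,1/\varepsilon)$.

For $\HH$-valued polynomials of degree at most $p$, define the inner products
$(P,R)_l=\mu_l(\scp PR)$ with norms $\norm\cdot_l$. Then
$\norm\cdot_0=\norm\cdot_E$. Inequality \eqref{eq:small} extends to such
polynomials by expansion in an orthonormal basis. Let $W_l,\widetilde W_l\in\PP_p$
be given by
\[
  \mu_l(W_lR)=R(\tau_l),\qquad \mu_l(\widetilde W_lR)=R'(\tau_l),\qquad R\in\PP_p .
\]

One step of the method is defined as follows. Put
$\hat f(x,u)=\dt\,f(t_n+x\dt,u)$ and start from $P=P_n$. For $l=1,\dots,N$,
compute
\begin{equation}\label{eq:stages}
  y_i=\sum_{j<i}a_{ij}r_j,\qquad Y_i=P(\tau_l)+hy_i,\qquad
  r_i=\hat f(\tau_l,Y_i)-P'(\tau_l)
\end{equation}
for $i=1,\dots,k$, and then replace $P$ by
\begin{equation}\label{eq:update}
  P^+=P+d_l\bigl(W_l\,\bar r+h\widetilde W_l\,\bar y\bigr).
\end{equation}
After the last substep, set $P_{n+1}=P(\cdot+1)$. In the coefficients of $P_n$,
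this is an explicit method of the form \eqref{eq:glm} with $s=kN$ stages.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\emph{Energy stability.} Let $f\in\F(\Lambda)$ and $\dt\Lambda\le M\nu$. Then
$g(y)=\hat f(\tau_l,P(\tau_l)+hy)-P'(\tau_l)$ is a test map at level $\nu$, so
\eqref{eq:eta} applies to \eqref{eq:stages}. Write $\delta=P^+-P$, and evaluate
all polynomials on the right hand sides below at $\tau_l$. By \eqref{eq:mu} and
\eqref{eq:update},
\[
  \norm P_l^2=\norm P_{l-1}^2+2d_l\scp P{P'},\qquad
  (\delta,R)_l=d_l\bigl(\scp{\bar r}R+h\scp{\bar y}{R'}\bigr).
\]
Since $\sum_ib_i=1$, it follows that
\begin{align*}
  \norm{P^+}_l^2-\norm P_{l-1}^2
  &=2d_l\bigl(\scp P{P'}+\scp{\bar r}P+h\scp{\bar y}{P'}\bigr)+\norm\delta_l^2\\
  &=2d_l\sum_ib_i\scp{Y_i}{\hat f(\tau_l,Y_i)}
    -2d_lh\sum_ib_i\scp{y_i}{r_i}+\norm\delta_l^2 .
\end{align*}
Take $R=\delta$ and use the Cauchy-Schwarz inequality and \eqref{eq:small}. This
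gives
\[
  \norm\delta_l^4
  \le d_l^2\bigl(\norm{\bar r}^2+\eta\norm{\bar y}^2\bigr)
     \bigl(\norm{\delta(\tau_l)}^2+\eta^{-1}h^2\norm{\delta'(\tau_l)}^2\bigr)
  \le(1+\eta)d_lh\bigl(\norm{\bar r}^2+\eta\norm{\bar y}^2\bigr)\norm\delta_l^2 .
\]
Semiboundedness, $b_i\ge0$, and \eqref{eq:eta} now yield
\begin{equation}\label{eq:decay}
  \norm{P^+}_l^2\le\norm P_{l-1}^2-\eta\,d_lh\norm{r_1}^2 .
\end{equation}
Summing over $l$ and using \eqref{eq:periodic} gives
$\norm{P_{n+1}}_E\le\norm{P_n}_E$. The effective CFL number is $M\nu/(kN)>c$.

\emph{Order.} Let $Q_n$ be the Taylor polynomial of degree $p$ of
$x\mapsto u(t_n+x\dt)$ at $0$, and start from $P_n=Q_n$. By induction over the
stages, all $r_i$ in all substeps are $\OO(\dt^{p+1})$. Hence
$Y_i=u(t_n+\tau_l\dt)+\OO(\dt^{p+1})$ and $P_{n+1}=Q_{n+1}+\OO(\dt^{p+1})$.

\emph{Assumption \eqref{eq:consistent}.} For $f=0$ the step is $V$, which is a
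contraction in $\norm\cdot_E$ and fixes the constant polynomial $\xi=1$. Clearly
$U\xi=\one$. If $V$ preserves the energy of $P_n$, then \eqref{eq:decay} forces
$r_1=0$ in every substep. Then $P$ never changes and $P_n'$ vanishes at $M>p$
points, so $P_n$ is constant. Applied in $\HH=\mathbb C$, this shows that $1$ is
the only eigenvalue of modulus one and that its eigenspace is spanned by $\xi$.
As $V$ is power bounded, $V^n\to\xi\psi^T$ with $\psi^T\xi=1$. Finally, the method
is exact for $u'=1$, which gives $\psi^TB\one=1$.
\end{proof}

\begin{remark}
The representation of the solution by a polynomial is that of Nordsieck
\cite{Nordsieck}. The term with $\widetilde W_l$ tests a residual against a
derivative, as in streamline diffusion \cite{BH}. Here it cancels the product
$\scp{\bar y}{P'}$, which is only linear in the residuals and could not be
absorbed by the dissipation in \eqref{eq:eta}.
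\end{remark}

\subsection{Error Bounds Independent of the Stiffness}

The methods keep their full order when $\dt\Lambda$ is held fixed under
refinement, as it is in the method of lines.

\begin{theorem}\label{thm:error}
Let $u\in C^{p+1}([0,t_n])$ solve \eqref{eq:ode}, and suppose that
\[
  g(t,v)=f(t,u(t)+v)-f(t,u(t))
\]
agrees on $[0,t_n]$ with a member of $\F(\Lambda)$. If $\dt\Lambda\le M\nu$, then
\[
  \norm{P_n(0)-u(t_n)}\le\norm{P_0-Q_0}_E+C\,t_n\,\dt^{p}\max_{[0,t_n]}\norm{u^{(p+1)}},
\]
where $C$ depends only on the method.
\end{theorem}

The assumption holds for $f(t,u)=L(t)u+q(t)$ with $L$ in the given class. For
$\F_\nl$, it holds for all continuous $f$ that are $\Lambda$-Lipschitz in $u$ and
satisfy $\scp{u-v}{f(t,u)-f(t,v)}\le0$.

\begin{proof}
Put $K=\dt^{p+1}\max\norm{u^{(p+1)}}$ and consider step $j$. The function
$\zeta(x)=u(t_j+x\dt)-Q_j(x)$ satisfies $\norm\zeta+\norm{\zeta'}\le CK$ on
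$[0,1]$. The residuals in \eqref{eq:stages} do not change if $P$ is replaced by
$P-Q_j$ and $\hat f$ by
\[
  \hat f(x,Q_j(x)+v)-Q_j'(x)=\hat g(x,v-\zeta(x))+\zeta'(x),
\]
where $\hat g$ is the scaled version of $g$. Since $\Lip\hat g\le M\nu$, this
right hand side differs from $\hat g(x,v)$ by at most $CK$, uniformly in $v$. A
step has finitely many explicit stages, so $P_{j+1}-Q_j(\cdot+1)$ differs by at
most $CK$ from the result of a step for $g$ started at $P_j-Q_j$. That step does
not increase $\norm\cdot_E$. Also $\norm{Q_j(\cdot+1)-Q_{j+1}}_E\le CK$. Therefore
\[
  \norm{P_{j+1}-Q_{j+1}}_E\le\norm{P_j-Q_j}_E+CK ,
\]
and summing over $j$ proves the claim.
\end{proof}

\begin{remark}
No separate starting method is needed. The proof of Lemma~\ref{lem:schedule} is
unchanged if $\lambda_1$ is replaced by the mean value over $[1,3]$. This gives an
energy stable step after which $\dt$ is doubled. Start from $P_0\equiv u_0$ with a
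step $2^{-j}\dt\le\dt^p$ and double it $j$ times. The order is then still $p$, and
$\norm{P_n(0)}^2\le(1+h)\norm{u_0}^2$ for all $n$.
\end{remark}

\section{Non-autonomous Linear Operators}
\label{sec:linear}

By Theorem~\ref{thm:lift}, it remains to find base schemes with $\nu/k$ close to
$\C$. For linear operators they come from polynomial approximations of the
exponential, in the spirit of Tal-Ezer \cite{TalEzer}. We use Beckermann's bound
\cite{Beckermann}: if a bounded operator $\mathcal L$ on a complex Hilbert space
has its numerical range in a compact convex set $\Omega$ with more than one point,
then the Faber polynomials $\mathsf F_j$ of $\Omega$ satisfy
$\norm{\mathsf F_j(\mathcal L)}\le2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,b) for $\F_\sk$ and $\F_\lin$]
Let $g(y)=r_1+Ly$ be a test map at level $\nu$. For a method whose only nonzero
weight belongs to the last stage,
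\[
  \D(g)=J(\bar y),\qquad J(y):=2\scp y{r_1+Ly}-\norm{r_1+Ly}^2 .
\]
Let $y(t)$ solve $y'=r_1+Ly$ with $y(0)=0$. Its mean over $[0,1]$ is
\[
  y_*=\varphi(L)r_1,\qquad \varphi(z)=\int_0^1(1-t)e^{tz}\,dt .
\]
We have $r_1+Ly_*=y(1)$, and $y\mapsto\scp y{Ly}$ is concave. By Jensen's
inequality,
\[
  \norm{y(1)}^2=2\int_0^1\scp y{r_1+Ly}\,dt\le2\scp{y_*}{r_1+Ly_*} .
\]
Thus $J(y_*)\ge0$. Moreover, $\norm{y_*}\le\norm{r_1}/2$.

Fix $c<c'<\C$ and put $\nu=c'n$ with $n\in\mathbb N$. The complexification of
$L/\nu$ has its numerical range in $\Omega$. Expand
$\varphi(\nu z)=\sum_j\alpha_j\mathsf F_j(z)$. For every $\varrho>1$,
\[
  \alpha_j=\frac1{2\pi\ii}\int_{|w|=\varrho}\varphi(\nu\Psi(w))\,w^{-j-1}\,dw .
\]
Lemma~\ref{lem:conformal} gives $\re\Psi(w)\le(\varrho-1)/\C$ on $|w|=\varrho$, so
$|\alpha_j|\le\frac12\varrho^{-j}e^{\nu(\varrho-1)/\C}$. Truncating the series at
degree $n$ gives a polynomial $\upsilon$, independent of $L$, with
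\[
  \norm{\upsilon(L)-\varphi(L)}
  \le\frac1{\varrho-1}\exp\Bigl(n\Bigl[\frac{c'}{\C}(\varrho-1)-\log\varrho\Bigr]\Bigr).
\]
Since $L$ is real, the bound remains true if the coefficients of $\upsilon$ are
replaced by their real parts. For $\varrho$ close to one the bracket is negative.
As $J$ is quadratic with coefficients that grow at most like $\nu^2$, there are
$C,\kappa>0$ with
\[
  J(\upsilon(L)r_1)\ge-Cn^2e^{-\kappa n}\norm{r_1}^2 .
\]

The value $\bar y=\upsilon(L)r_1$ is produced by a Runge-Kutta method with $n+2$
stages. Indeed, the choice $y_{i+1}=r_i$ for $1\le i\le n$ gives
$r_i=\sum_{j<i}L^jr_1$ for $i\le n+1$, and $y_{n+2}=\upsilon(L)r_1$ is a fixed
linear combination of these.

Choose $\theta$ with $(1-\theta)c'>c$. For large $n$, Lemma~\ref{lem:strict}
applies and gives a base scheme with $n+3$ stages at a level larger than
$(1-\theta)c'n>c(n+3)$. Theorem~\ref{thm:lift} completes the proof.
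\end{proof}

\begin{remark}
The upper bounds $\C_\sk$ and $\C_\lin$ were derived from scalar test equations,
and the first of them is the classical one of \cite{JN}. They are approached here
for operators that need not be normal, need not commute at different times, and
may vary arbitrarily fast.
\end{remark}

\section{Nonlinear Operators}
\label{sec:nonlinear}

For nonlinear problems, every energy stable Runge-Kutta method is close to being a
base scheme. The reason is that far from the origin, semiboundedness restricts only
the radial component of $f$.

\begin{proposition}\label{pro:characterization}
Let $(A,b)$ be an explicit Runge-Kutta method whose matrix $A$ has pairwise
distinct rows. It is energy stable for the autonomous members of $\F_\nl$ with CFL
number $\nu$ if and only if all $b_i\ge0$ and $\D(g)\ge0$ for every map $g$ with
$\Lip g\le\nu$.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{eq:rk-energy}. For necessity, let
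$g\colon\HH\to\HH$ and $\beta\colon\HH\to[0,\infty)$ be bounded with
$\Lip g+\Lip\beta<\nu$. Let $\chi\colon[0,\infty)\to[0,1]$ be Lipschitz, zero on
$[0,1/4]$, and one on $[1/2,\infty)$. For $u=(x,y)\in\R\oplus\HH$, put
$e=u/\norm u$, $\tilde g=(0,g(y))$, and
\[
  f_\varrho(u)=\chi(\norm u/\varrho)\bigl(\tilde g-\scp{\tilde g}e\,e-\beta(y)e\bigr).
\]
Then $\scp u{f_\varrho(u)}=-\chi\beta\norm u\le0$. The factors $\chi e$ and
$\chi(I-e\otimes e)$ are bounded by one and have Lipschitz constants
$\OO(1/\varrho)$. Hence $f_\varrho\in\F_\nl(\nu)$ for large $\varrho$.

Take one step with $\dt=1$ from $u_0=(\varrho,0)$ and let $\varrho\to\infty$. The
stages stay at a bounded distance from $u_0$, and by induction
$F_i\to(-\beta(y_i),r_i)$, with $y_i,r_i$ as in \eqref{eq:test}. Since the left
hand side of \eqref{eq:rk-energy} is non-positive, we obtain two conclusions.

For $\beta=0$, the limit gives $\D(g)\ge0$. This extends to all $g$ with
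$\Lip g\le\nu$: compose $g$ with the projection onto a large ball and multiply it by
a factor that increases to one.

For general $\beta$, dividing by $\varrho$ gives $\sum_ib_i\beta(y_i)\ge0$. If the
$y_i$ are distinct, a small bump function $\beta$ at $y_i$ shows $b_i\ge0$. It
remains to find a bounded $g$ with $\Lip g<\nu$ and distinct $y_i$. Take
$\HH=\R^k$, where $k$ is the number of stages, and build $g$ inductively from zero.
If $y_1,\dots,y_j$ are distinct, add to $g$ the $j$-th unit vector times a small
bump function that is nonzero at $y_j$ and zero at $y_1,\dots,y_{j-1}$. Then
$r_1,\dots,r_j$ are linearly independent. As the rows of $A$ are distinct,
$y_{j+1}$ differs from $y_1,\dots,y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,b) for $\F_\nl$]
Let $c<\C_\nl$. There is an explicit Runge-Kutta method with $k$ stages that is
energy stable for autonomous problems with CFL number $\nu>ck$. Composing $j$ steps
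of size $\dt/j$ multiplies both $k$ and $\nu$ by $j$, so we may assume
$\nu>c(k+1)$. Stages with equal rows coincide for autonomous problems and can be
merged, which only decreases $k$.

By Proposition~\ref{pro:characterization}, the resulting method has margin zero at
level $\nu$. Lemma~\ref{lem:strict} with small $\theta$ gives a base scheme with
$k+1$ stages at a level larger than $c(k+1)$. Now apply Theorem~\ref{thm:lift}.
\end{proof}

For $c<1/2$, Example~\ref{ex:eg} can be used directly as the base scheme.

\section{Methods with Two Stages}
\label{sec:two}

The methods of this section evaluate $f$ twice at each time level, once several
steps in advance. Such future values were used for stiff problems by Cash
\cite{Cash}. Here they allow a centered viscosity in time to be added to the stages
of an Adams-Bashforth method.

Let $p=2m$, let $S$ be the forward shift of sequences, and put $D=(S-1)^m$ and
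$D^*=(S^{-1}-1)^m$. Define $\beta(z)=\sum_{j=0}^{p-1}\beta_jz^{-j}$ and
$\tilde\beta(z)=\sum_{j=1}^p\tilde\beta_jz^{-j}$ by
\[
  \sum_j\beta_j\phi(-j)=\int_0^1\phi\,dx,\qquad
  \sum_j\tilde\beta_j\phi(-j)=\int_0^m\phi\,dx,\qquad \phi\in\PP_{p-1}.
\]
With a constant $\gamma$ to be chosen, step $n$ is
\begin{equation}\label{eq:two}
\begin{aligned}
  v_{n+m}&=w_n+(\tilde\beta(S)F)_n, & K_{n+m}&=\dt\,f(t_{n+m},v_{n+m}),\\
  u_n&=w_n+\gamma(D^*DK)_n, & F_n&=\dt\,f(t_n,u_n),\\
  w_{n+1}&=w_n+(\beta(S)F)_n .
\end{aligned}
\end{equation}
This is an explicit method with two stages and
\[
  X^n=(w_n,\;F_{n-p},\dots,F_{n-1},\;K_{n-m},\dots,K_{n+m-1}).
\]
For exact data, all three formulas have errors $\OO(\dt^{p+1})$, so the order is
$p$. For $f=0$ the stored slopes vanish after $p$ steps, and
\eqref{eq:consistent} follows.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A bounded method with one stage would, by Proposition~\ref{pro:reduction}, make the
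explicit Euler method energy stable for skew-symmetric operators. This is false.

For \eqref{eq:two}, let $f\in\F_\nl(\Lambda)$ and $\dt\Lambda\le\nu\le1$. Constants
below depend only on $p$. The function $\kappa(z)=(\beta(z)-1)/(z-1)$ is a
polynomial in $z^{-1}$ without constant term. On the unit circle $z=e^{\ii\vartheta}$,
\[
  \re\kappa(z)-\tfrac12=\re\frac{\beta(z)}{z-1},\qquad
  \frac{\beta(z)}{z-1}=\frac1{\ii\vartheta}+\OO(\vartheta^{p-1}),
\]
where the second relation expresses the order of the Adams-Bashforth formula. The
real part is analytic and even in $\vartheta$, and $p-1$ is odd, so it is
$\OO(\vartheta^p)$. Hence we can fix $\gamma\ge1$ with
\begin{equation}\label{eq:symbol}
  \re\kappa(z)-\tfrac12+\gamma|z-1|^{2m}\ge|z-1|^{2m},\qquad |z|=1 .
\end{equation}

The vector $x_n=w_n-(\kappa(S)F)_n$ is a linear function of $X^n$ and satisfies
$x_{n+1}=x_n+F_n$. Since $\scp{u_n}{F_n}\le0$,
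\begin{equation}\label{eq:two-energy}
  \norm{x_{n+1}}^2-\norm{x_n}^2
  \le-2\bigl\langle\bigl((\kappa(S)-\tfrac12)F+\gamma D^*DK\bigr)_n,\,F_n\bigr\rangle .
\end{equation}
Fix $N$, and let $\Theta$ be the largest norm of the slopes $F_j,K_j$ that occur in
$X^0,\dots,X^N$. Because $\norm{f(t,u)}\le\Lambda\norm u$,
\begin{equation}\label{eq:theta}
  \Theta\le C\norm{X^0}+C\nu\max_{n\le N}\norm{X^n}.
\end{equation}

Let $\tilde F,\tilde K$ be the sequences $F,K$ restricted to $0\le n<N$ and extended
by zero. Put $a=\norm{D\tilde F}_{\ell^2}$ and $b=\norm{\tilde K-\tilde F}_{\ell^2}$.
All stencils are finite, so the truncation changes only a bounded number of terms
in the sums below. Sum \eqref{eq:two-energy} over $0\le n<N$ and write
$\tilde K=\tilde F+(\tilde K-\tilde F)$. Parseval's identity and \eqref{eq:symbol}
give
\begin{equation}\label{eq:two-sum}
  \norm{x_N}^2-\norm{x_0}^2\le-2a^2+Cab+C\Theta^2 .
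\end{equation}

To estimate $b$, note that
\[
  w_{n+m}-v_{n+m}=\bigl(\bigl[(1+S+\dots+S^{m-1})\beta(S)-\tilde\beta(S)\bigr]F\bigr)_n .
\]
The operator in brackets annihilates polynomial sequences of degree less than $p$,
so it is divisible by $D$. Thus there is a Laurent polynomial $\omega$ with
\[
  u_n-v_n=(\omega(S)DF)_n+\gamma(D^*DK)_n,\qquad n\ge m .
\]
For these $n$, both $K_n$ and $F_n$ are evaluated at time $t_n$, and therefore
$\norm{K_n-F_n}\le\nu\norm{u_n-v_n}$. It follows that $b\le C\nu(a+b)+C\Theta$. For
small $\nu$ this gives $b\le C\nu a+C\Theta$, and then \eqref{eq:two-sum} yields
\[
  \norm{x_N}^2\le\norm{x_0}^2+C\Theta^2 .
\]
Since $\norm{X^N}\le\norm{x_N}+C\Theta$, we conclude from \eqref{eq:theta} that
\[
  \norm{X^N}\le C\norm{X^0}+C\nu\max_{n\le N}\norm{X^n}
\]
for every $N$. If $C\nu\le1/2$, this implies $\norm{X^N}\le2C\norm{X^0}$.
\end{proof}

\section{Summary and Conclusions}
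\label{sec:summary}

Explicit methods with fixed coefficients can be energy stable for all nonlinear and
non-autonomous semibounded problems at any order. The number of function evaluations
that stability requires per unit time has the same infimum for every order, and
first order Runge-Kutta methods on autonomous problems already determine it
(Theorem~\ref{thm:main}). For time-dependent linear operators this infimum is
$3\sqrt3\,\Lambda/4$, and in the skew-symmetric case it is $\Lambda$. For dissipative
problems, the full order is retained uniformly in the stiffness
(Theorem~\ref{thm:error}). The least number of stages of a bounded method is also
independent of the order (Theorem~\ref{thm:two}).

Several questions remain. The constant $\C_\nl$ has been characterized, but its value
is only known to lie between $1/2$ and $4/(3\sqrt3)$. The upper bounds assume strong
zero-stability, which excludes methods such as the leapfrog scheme. All high order
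methods above store more than one vector, so the questions of \cite{RK} for high order
one-step methods are not decided here.

Finally, the constructions have not been optimized or tested numerically. The methods
of Section~\ref{sec:sufficient} need many stages when $c$ is close to $\C$, and no
bound on their error constants is claimed in this limit. Those of
Section~\ref{sec:two} are only shown to have some positive CFL number. The best
trade-off between the CFL number, the error constant, and the number of stages at
moderate orders is a natural next problem.

\appendix

\section{Proof of Lemma \ref{lem:conformal}}
\label{app:conformal}

For the segment, $\Psi(w)=(w-w^{-1})/2$ and $\Phi(x)=x+\sqrt{1+x^2}$ for $x>0$. Both
claims follow directly.

For the half disc, $\zeta=(1+\ii z)/(1-\ii z)$ maps the exterior of $\Omega$ onto the
sector $0<\arg\zeta<3\pi/2$ and sends $\infty$ to $-1$. With $\omega=\zeta^{2/3}$ and
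$\omega_0=e^{2\pi\ii/3}$, we can therefore take
\[
  \Phi=\frac{\omega-\overline{\omega_0}}{\omega-\omega_0},\qquad
  |\Phi'|=\frac{|\zeta+1|^2}{\sqrt3\,|\zeta|^{1/3}\,|\omega-\omega_0|^2}.
\]
On the boundary, write $|\zeta|=\varrho^3$ and $q=\varrho+\varrho^{-1}\ge2$. On the
straight part, $\zeta=\varrho^3$ and $\omega=\varrho^2$, so
\[
  |\Phi'|=\frac{(1+\varrho^3)^2}{\sqrt3\,\varrho\,(\varrho^4+\varrho^2+1)}
  =\frac1{\sqrt3}\Bigl(q-\frac2{q+1}\Bigr)\ge\frac4{3\sqrt3},
\]
with equality at $z=0$, where $q=2$. On the arc, $\zeta=-\ii\varrho^3$ and
$\omega=-\varrho^2$, so
\[
  |\Phi'|=\frac{1+\varrho^6}{\sqrt3\,\varrho\,(\varrho^4-\varrho^2+1)}
  =\frac q{\sqrt3}>\frac4{3\sqrt3}.
\]
The function $1/\Phi'$ is analytic outside $\Omega$, including at infinity. It is
continuous up to the boundary and vanishes at the corners $\pm\ii$. The maximum
principle gives $|\Psi'|\le3\sqrt3/4$.

Near $z=0$, the map $\Phi$ extends analytically across the imaginary axis and has
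modulus one on it. The normal derivative of $\log|\Phi|$ at $0$ is therefore
$|\Phi'(0)|=4/(3\sqrt3)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AAJ} F.~Achleitner, A.~Arnold, and A.~J\"ungel. Necessary and sufficient
conditions for strong stability of explicit Runge-Kutta methods. arXiv:2308.05689, 2023.

\bibitem{Beckermann} B.~Beckermann. Image num\'erique, GMRES et polyn\^omes de Faber.
\emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 855--860.

\bibitem{BH} A.~N. Brooks and T.~J.~R. Hughes. Streamline upwind/Petrov-Galerkin
formulations for convection dominated flows with particular emphasis on the
incompressible Navier-Stokes equations. \emph{Comput. Methods Appl. Mech. Engrg.} 32
(1982), 199--259.

\bibitem{BB79} K.~Burrage and J.~C. Butcher. Stability criteria for implicit
Runge-Kutta methods. \emph{SIAM J. Numer. Anal.} 16 (1979), 46--57.

\bibitem{BB80} K.~Burrage and J.~C. Butcher. Non-linear stability of a general class
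of differential equation methods. \emph{BIT} 20 (1980), 185--203.

\bibitem{Butcher} J.~C. Butcher. \emph{Numerical Methods for Ordinary Differential
Equations}. 3rd ed., Wiley, 2016.

\bibitem{Cash} J.~R. Cash. On the integration of stiff systems of O.D.E.s using
extended backward differentiation formulae. \emph{Numer. Math.} 34 (1980), 235--246.

\bibitem{DJ} G.~Dahlquist and R.~Jeltsch. Generalized disks of contractivity for
explicit and implicit Runge-Kutta methods. Report TRITA-NA-7906, KTH Stockholm, 1979.

\bibitem{Higueras} I.~Higueras. Monotonicity for Runge-Kutta methods: inner product
norms. \emph{J. Sci. Comput.} 24 (2005), 97--117.

\bibitem{JN} R.~Jeltsch and O.~Nevanlinna. Stability of explicit time discretizations
for solving initial value problems. \emph{Numer. Math.} 37 (1981), 61--91.

\bibitem{Ketcheson} D.~I. Ketcheson. Relaxation Runge-Kutta methods: conservation and
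stability for inner-product norms. \emph{SIAM J. Numer. Anal.} 57 (2019), 2850--2870.

\bibitem{Korpelevich} G.~M. Korpelevich. The extragradient method for finding saddle
points and other problems. \emph{Ekonom. i Mat. Metody} 12 (1976), 747--756.

\bibitem{Nordsieck} A.~Nordsieck. On numerical integration of ordinary differential
equations. \emph{Math. Comp.} 16 (1962), 22--49.

\bibitem{Ranocha} H.~Ranocha. On strong stability of explicit Runge-Kutta methods for
nonlinear semibounded operators. \emph{IMA J. Numer. Anal.} 41 (2021), 654--682.

\bibitem{RK} H.~Ranocha and D.~I. Ketcheson. Energy stability of explicit Runge-Kutta
methods for nonautonomous or nonlinear problems. \emph{SIAM J. Numer. Anal.} 58 (2020),
3382--3405. arXiv:1909.13215.

\bibitem{SunShu} Z.~Sun and C.-W. Shu. Strong stability of explicit Runge-Kutta time
discretizations. \emph{SIAM J. Numer. Anal.} 57 (2019), 1158--1182.

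\bibitem{SunShu2} Z.~Sun and C.-W. Shu. Enforcing strong stability of explicit
Runge-Kutta methods with superviscosity. \emph{Commun. Appl. Math. Comput.} 3 (2021),
671--700.

\bibitem{Tadmor} E.~Tadmor. From semidiscrete to fully discrete: stability of
Runge-Kutta schemes by the energy method. II. In \emph{Collected Lectures on the
Preservation of Stability under Discretization}, SIAM, 2002, 25--49.

\bibitem{TalEzer} H.~Tal-Ezer. Spectral methods in time for hyperbolic equations.
\emph{SIAM J. Numer. Anal.} 23 (1986), 11--26.

\end{thebibliography}

\end{document}
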